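\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{defprop}[subsubsection]{Definition-Proposition}
\newtheorem{itheorem}[subsection]{Theorem}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathbf N}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Hen}{\mathrm{Hen}_k}
\newcommand{\KV}{K_0(\mathrm{Var}_k)_{\QQ}}
\newcommand{\KM}{K_0^v(\mathrm{Mot}_{k,\bar{\QQ}})_{\QQ}}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\ord}{ord}
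\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The arithmetic Poincar\'e series]{Counting functions, nearest roots
and the arithmetic Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{}
Consider a reduced separated $\ZZ$-scheme $X$ of finite type. Given a prime
$p$ and an integer $n\geq0$, let $N_{n,p}$ be the number of points of $X$
modulo $p^{n+1}$ which come from $X(\ZZ_p)$. Denef \cite{De} proved that
\[
P_p(T)=\sum_{n\geq0}N_{n,p}\,T^n
\]
is rational. The main theorem of Denef and Loeser in \cite{DL} says that one
series governs almost all the $P_p(T)$.

\begin{itheorem}[Denef--Loeser]\label{DLthm}
One can attach canonically to $X$ a rational series $P_{\rm ar}(T)$ over the
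ring of virtual motives $K_0^v(\mathrm{Mot}_{\QQ,\bar{\QQ}})\otimes\QQ$ such
that, for all but finitely many $p$, the trace of Frobenius at $p$ on the
$\ell$-adic realization carries $P_{\rm ar}(T)$ to $P_p(T)$.
\end{itheorem}

Our aim is to give a short proof. It yields a stronger statement: the series
has a canonical lift to $\KV=K_0(\mathrm{Var}_k)\otimes\QQ$, and this lift is
rational even before the class $\LL$ of the affine line is inverted.

\begin{itheorem}\label{main}
Let $X$ be a variety over a field $k$ of characteristic zero and $W$ a
subvariety. Let $P_{X,W}(T)\in\KV[[T]]$ be the series defined in
\ref{series}, which depends only on $(X,W)$. There are finitely many
$\beta_j\in\KV$ and rational functions $Q_j(u,T)$, each the quotient of an
element of $\ZZ[u,T]$ by a product of factors $1-u^aT^b$ with $a\geq0$ and
$b\geq1$, with the following properties.
\begin{enumerate}
\item $P_{X,W}(T)=\sum_j\beta_j\,Q_j(\LL,T)$.
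\item Suppose $k$ is a number field, and choose integral models of $X$ and
$W$. Let $N_{n,\fp}$ be the number of points of $X(\cO_\fp/\fp^{n+1})$ which
lift to $X(\cO_\fp)$ and reduce into $W(\FF_\fp)$. Then, for almost all
finite places $\fp$,
\[
\sum_{n\geq0}N_{n,\fp}\,T^n=\sum_j\#_\fp(\beta_j)\,Q_j(q_\fp,T),
\]
where $\#_\fp$ counts $\FF_\fp$-points and $q_\fp=\card\FF_\fp$.
\end{enumerate}
\end{itheorem}

Theorem \ref{DLthm} follows by passing from varieties to their motives, see
\ref{deduce}. The series so obtained is the one defined in \cite{DL}, see
\ref{compare}.

\subsection{}
The proof in \cite{DL} has two halves. The first attaches a virtual motive to
a ring formula. It uses Galois stratifications, Chebotarev's theorem, Artin
induction and the equivariant motives of \cite{BN}. The second constructs a
measure on arc spaces, with a change of variables formula, computes the
series on an embedded resolution, and repeats the computation $p$-adically on
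a resolution with good reduction.

The later integration theories of Cluckers and Loeser \cite{CL,CL2} and of
Hrushovski and Kazhdan \cite{HK} do without resolution; \cite{Cl} is a recent
survey. The most direct existing route we know to a motivic interpolation is
to use \cite{CL} with pseudo-finite residue fields, as in \cite[\S2]{FLW}. It
retains the first half of \cite{DL}. It also requires the construction of an
integral from cell decompositions, with a proof of independence of the cells
and of the order of the variables, and it inverts $\LL$ and all the
$1-\LL^{-i}$.

\subsection{}
We replace each half by an elementary argument.

That a jet lifts to an arc is an \emph{existential} condition. We can
therefore test it over all pseudo algebraically closed (PAC) fields, and not
only over pseudo-finite ones. Over these fields its indicator function is a
$\QQ$-linear combination of functions which count rational points in the
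fibres of quasi-finite morphisms. Pseudo-finite fields see only the cyclic
subgroups of a Galois group, so they determine only the character of a Galois
set. This is why motives are needed in \cite{DL}. PAC fields see all the
subgroups, so they determine the Galois set itself, and hence a class in
$\KV$.

To compute this class we translate each coordinate by \emph{all} the nearest
roots of certain polynomials, with equal weights. The averaged function
depends only on the leading terms of the coordinates, so it is summed by
geometric series. On $n$-jets the averaging is a finite-to-finite
correspondence, so it preserves the class by double counting. The same double
counting applies modulo $p^{n+1}$. As the class is defined beforehand, no
independence of choices has to be checked.

Besides textbook facts, the proof of Theorem \ref{main} quotes the quantifier
elimination theorem of Pas, the structure of Presburger sets and the
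Lang--Weil estimate. All three are inputs of \cite{DL} as well. We use no
measure, completion, Jacobian, cell decomposition, Galois stratification or
resolution of singularities.

\subsection{}
Several ingredients are borrowed. Proposition \ref{exist} is a standard
argument in the arithmetic of PAC fields \cite{Ax,FJ}, and counting a
definable set by a rational combination of varieties is due to Kiefe
\cite{Ki}. Controlling a polynomial by the roots of its derivatives (Lemma
\ref{hensel}) is an idea of Cohen \cite{Co} and Denef \cite{De}. Its
formulation with leading terms follows Flenner \cite{Fl} and Hensel
minimality \cite{CHR}. Translating one coordinate at a time by a centre is
basic to \cite{Pas,CL,HK}. The first half of Lemma \ref{coeff} is proved as
in \cite[\S5.7]{DL}. Halupczok \cite{Ha} obtained invariants finer than the
motive by varying the procyclic Galois group of a PAC field, and Zhang
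\cite[\S5.20]{Zh} compares preparations over a local field through fixed
point counts of Galois sets. What we have not found in the literature is the
class in $\KV$ of Section \ref{classes}, the weighted correspondence of
Section \ref{averaging}, and Theorem \ref{main} itself.

\subsection{}
The paper is arranged as follows. Section \ref{prel} states what we quote.
Sections \ref{classes} and \ref{averaging} contain the two arguments just
described. Rationality is proved in Section \ref{rationality} and
specialization in Section \ref{special}, which completes the proof of both
theorems. In Section \ref{motives} we compare with the definitions of
\cite{DL}. We also show that the same proof covers arbitrary definable sets
of arcs \cite[Theorem 9.2.1]{DL} and $p$-adic integrals on affine space
\cite[Theorem 8.5.1]{DL}. We do not rebuild the measure of \cite{DL} on
singular varieties, which is no longer needed for these results. Section
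\ref{example} works out an example.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{prel}

\subsection{}\label{conv}
Throughout, $k$ is a field of characteristic zero and $F$ denotes a field
containing $k$. Varieties are reduced, separated and of finite type over $k$,
subvarieties are locally closed, and fibre products carry their reduced
structure. By \cite{GiSo,GN} there is a ring morphism $\chi_c$ from
$K_0(\mathrm{Var}_k)$ to the Grothendieck ring of Chow motives with
$\bar{\QQ}$-coefficients which sends a smooth projective variety to its
motive. Its image is, by definition, $K_0^v(\mathrm{Mot}_{k,\bar{\QQ}})$. A
subscript $\QQ$ means tensor product with $\QQ$.

Let $k$ be a number field. For a finite place $\fp$ we write $k_\fp$,
$\cO_\fp$, $\FF_\fp$ for the completion, its valuation ring and its residue
field. For a given $\beta\in\KV$, counting points on models defines
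$\#_\fp(\beta)$ for almost all $\fp$. By Grothendieck's trace formula, for
almost all $\fp$ the $\ell$-adic realization of $\chi_c(\beta)$ is unramified
at $\fp$ and geometric Frobenius has trace $\#_\fp(\beta)$ on it.

\subsection{}\label{pac}
A field is PAC if every geometrically integral variety over it has a rational
point. Every field is relatively algebraically closed in some PAC extension,
obtained by repeatedly adjoining generic points of such varieties
\cite[Proposition 13.4.6]{FJ}. If $k$ is a number field, the nonprincipal
ultraproducts of the $\FF_\fp$ contain $k$, and they are PAC by the
Lang--Weil estimate \cite{LW}. So a ring sentence over $k$ which holds in all
PAC fields containing $k$ holds in almost all $\FF_\fp$.

\subsection{}\label{valued}
We use the language of Pas, with constants for the elements of $k$. It has a
valued field sort and a residue field sort, both with the ring language, a
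value sort with $(+,\leq,0,1,\infty)$, and symbols $\ord$ and $\ac$. The
angular component $\ac$ is a multiplicative map to the residue field which
agrees with the residue map on units and sends $0$ to $0$.

Let $\Hen$ be the theory of henselian valued fields $K\supset k$ with angular
component, whose valuation is trivial on $k$ and whose value group is
elementarily equivalent to $\ZZ$. The fields $F((t))$, with $\ac$ the leading
coefficient, are models. We write $\cO$ and $\fm$ for the valuation ring and
its maximal ideal, and $\rv z=(\ord z,\ac z)$. Thus $\rv z'=\rv z$ if and
only if $z'\in z+z\fm$.

\begin{theorem}[{Pas \cite[Theorem 4.1]{Pas}, cf.\ \cite[\S2.1]{CL}}]\label{pas}
Let $\varphi(x,\xi,\gamma)$ be a formula, where $x$, $\xi$, $\gamma$ are
tuples of valued field, residue field and value variables. There are
$f_1,\dots,f_s\in k[x]$ such that, modulo $\Hen$, $\varphi$ is equivalent to
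a boolean combination of ring formulas over $k$ in $\xi$ and the
$\ac f_l(x)$, and of formulas of the value sort in $\gamma$ and the
$\ord f_l(x)$.
\end{theorem}

If $k$ is a number field, we equip $k_\fp$ with the angular component given
by a uniformizer. Each axiom of $\Hen$ holds in almost all $k_\fp$. By
compactness, so does each consequence of $\Hen$.

\subsection{}
A subset of $\NN^r$ is a Presburger set if it is definable in
$(\ZZ,+,\leq)$.

\begin{theorem}[\cite{GiSp,ES,Ito}]\label{presburger}
A Presburger subset of $\NN^r$ is a finite disjoint union of sets
$v_0+\NN v_1+\dots+\NN v_s$, with all $v_i$ in $\NN^r$ and $v_1,\dots,v_s$
linearly independent.
\end{theorem}

\section{Assigning virtual varieties to existential conditions}\label{classes}

\subsection{Counting functions}
A \emph{function on} a variety $S$ is a family of maps $S(F)\to\QQ$, one for
each $F$. For a morphism of varieties $Y\to S$, let $I_Y$ be the indicator
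function of the image of $Y(F)$ in $S(F)$. If the morphism is quasi-finite,
set $N_Y(s)=\card Y_s(F)$.

We call a function \emph{existential} if it is a $\QQ$-linear combination of
functions $I_Y$. The indicator function of an existential ring formula over
$k$ is of the form $I_Y$. Existential functions are stable under restriction
to subvarieties and under extension by zero. A \emph{presentation} of a
function $\psi$ is an identity
\begin{equation}\label{pres}
\psi=\sum_i r_iN_{Y_i},\qquad r_i\in\QQ,\quad Y_i\to S\text{ quasi-finite},
\end{equation}
which holds over every PAC field $F$.

\begin{prop}\label{exist}
Every existential function has a presentation.
\end{prop}

\begin{proof}
Given $Y\to S$, we first find a quasi-finite $Y'\to S$ with $I_Y=I_{Y'}$ over
PAC fields. By noetherian induction and disjoint unions, we may replace $Y$
by any nonempty open subset. So we may assume that $Y$ is integral and,
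replacing $S$ by the closure of the image, that $Y$ dominates $S$. After
shrinking $Y$, the morphism factors through an integral variety $Y'$,
quasi-finite over $S$, whose function field is the algebraic closure of
$k(S)$ in $k(Y)$. The generic fibre of $Y\to Y'$ is geometrically integral.
After replacing $Y'$ by a dense open subset and $Y$ by its preimage, so are
all the fibres \cite[9.7.7]{EGA}. Then $Y(F)\to Y'(F)$ is onto when $F$ is
PAC, as required.

If $d$ bounds the cardinality of the geometric fibres of $Y'\to S$, then
\[
I_{Y'}=1-\prod_{j=1}^d\Bigl(1-\frac{N_{Y'}}j\Bigr).
\]
Expand, and note that $N_{Y'}^j$ is the counting function of the $j$-th fibre
power of $Y'$ over $S$.
\end{proof}

\begin{defprop}\label{class}
If $\psi$ has a presentation \eqref{pres}, the element
$[\psi]=\sum_ir_i[Y_i]$ of $\KV$ depends only on $\psi$. We call it the class
of $\psi$.
\end{defprop}

\begin{proof}
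After subtracting two presentations, clearing denominators and forming
disjoint unions, we have to show that $[Y]=[Z]$ when $N_Y=N_Z$ over PAC
fields. Let $\eta=\Spec E$ be a generic point of $S$. The fibres $Y_\eta$ and
$Z_\eta$ are finite and reduced, hence \'etale. Choose a finite Galois
extension $E'/E$, with group $G$, which splits both.

Let $H$ be a subgroup of $G$, and $F$ a PAC field in which $(E')^H$ is
algebraically closed. The value of $N_Y$ at the point $\eta\in S(F)$ is the
number of fixed points of $H$ in $Y_\eta(E')$, and likewise for $Z$. So every
subgroup has equally many fixed points in the $G$-sets $Y_\eta(E')$ and
$Z_\eta(E')$. By Burnside's argument these $G$-sets are isomorphic: if $H$ is
maximal among the stabilizers occurring in either set, both contain an orbit
$G/H$, which one removes before continuing.

Thus $Y_\eta\simeq Z_\eta$. The isomorphism extends over an open
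neighbourhood of $\eta$, and we conclude by noetherian induction on $S$.
\end{proof}

\subsection{Properties of the class}\label{rules}
One reads off from \eqref{pres} that the class is linear in $\psi$, additive
over a finite partition of $S$ into subvarieties, and multiplied by $\LL^e$
when $\psi$ is pulled back to $S\times\A^e$.

Suppose that $k$ is a number field, $S=\A^m$, and $\psi$ is a linear
combination of indicator functions of ring formulas. Then a presentation of
$\psi$ is expressed by a ring sentence, so it holds in almost all $\FF_\fp$
by \ref{pac}. Summing it gives
\begin{equation}\label{count}
\sum_{\xi\in\FF_\fp^m}\psi(\xi)=\#_\fp([\psi])\quad\text{for almost all }\fp.
\end{equation}

\begin{lem}[Double counting]\label{double}
Let $Y\to S\times S'$ be a morphism and $\Omega(F)$ the image of $Y(F)$.
Assume that, for every $F$, both projections of $\Omega(F)$ have finite
fibres. Let $\kappa$ be a function on $S\times S'$ which has a presentation
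and vanishes outside $\Omega$. Then the functions
$s\mapsto\sum_{s'}\kappa(s,s')$ and $s'\mapsto\sum_s\kappa(s,s')$ have
presentations, and their classes are equal.
\end{lem}

\begin{proof}
The image of $Y$ is constructible. Partition it into subvarieties and let $Z$
be their disjoint union. We have $\Omega(F)\subset Z(F)$, with equality when
$F$ is algebraically closed. Hence $Z$ is quasi-finite over both $S$ and
$S'$. Write $\kappa|_Z=\sum r_iN_{Y_i}$ with $Y_i$ quasi-finite over $Z$. The
same $Y_i$, viewed over $S$ and over $S'$, give presentations of the two
sums.
\end{proof}

\section{Averaging over the nearest roots}\label{averaging}

\subsection{Step functions}\label{step}
A \emph{step function} is a $\QQ$-linear combination of indicator functions
of formulas in the language of \ref{valued}. It is \emph{existential} if the
formulas can be taken existential.

Step functions form an algebra, and so do the existential ones. A step
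function takes finitely many values, so by polynomial interpolation both
algebras are stable under composition with any map $\QQ\to\QQ$. Both are also
stable under summation over $c\in C(x)$, where $C(x)$ is a set of bounded
finite cardinality defined without quantifiers. Indeed, the number of
$c\in C(x)$ satisfying $\varphi$ is the sum over $j\geq1$ of the indicators
of ``there exist $j$ distinct $c\in C(x)$ satisfying $\varphi$''.

In what follows $n\geq0$ is an element of the value group, and $x\equiv y$
means that all coordinates of $x-y$ have order $>n$. We set
\[
o_n(z)=\min(\ord z,n+1),\qquad D_n=\{z\in\cO\mid z=0\text{ or }\ord z\leq n\}.
\]
If $K$ is $F((t))$ or $k_\fp$, we denote by $R$ a set of representatives of
$\cO/\fm^{n+1}$ containing $0$. Then $R\subset D_n$.

\subsection{One variable}
The first lemma is the only place where we use Hensel's lemma directly.

\begin{lem}\label{hensel}
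Let $K$ be a model of $\Hen$, $f\in K[Y]$, $y\in K$ and $z\in K^\times$. If
no nonzero polynomial among $f,f',f'',\dots$ has a root in the ball $y+z\fm$,
then $\rv f$ is constant on this ball.
\end{lem}

\begin{proof}
We may assume $f\neq0$. Choose $\lambda\in K^\times$ such that
$g(U)=\lambda f(y+zU)$ lies in $\cO[U]$ and has nonzero reduction $\bar g$.
If $\bar g$ vanished at $0$ to order $e\geq1$, then $\bar g^{(e-1)}$ would
have a simple zero there, the residue characteristic being zero. Hensel's
lemma would give a root of $g^{(e-1)}$ in $\fm$, which is excluded. So $g(0)$
is a unit, and $\rv g$ is constant on $\fm$.
\end{proof}

Let $C\subset\cO$ be finite and nonempty. For $c\in C$ and $z\in D_n$, define
\[
w_C(c,z)=
\begin{cases}
0&\text{if $z\neq0$ and $c+z+z\fm$ meets $C$},\\
1/\card\{c'\in C\mid\ord(c'-c)\geq o_n(z)\}&\text{otherwise}.
\end{cases}
\]
This weight depends on $z$ only through $\rv z$. It shares a unit mass
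equally among the elements of $C$ nearest to a given point, in the following
sense.

\begin{lem}\label{mass}
Let $K$ be $F((t))$ or $k_\fp$, and let $y\in\cO$. The sum of the $w_C(c,z)$
over the pairs $(c,z)\in C\times R$ with $c+z\equiv y$ is equal to $1$.
\end{lem}

\begin{proof}
Each $c\in C$ occurs in exactly one pair $(c,z)$, and $o_n(z)=o_n(y-c)$. Let
$C'$ be the set of $c\in C$ for which this number is largest. If $z=0$, then
$c\in C'$. If $z\neq0$, then
\[
c+z+z\fm=\{v\in\cO\mid o_n(y-v)>o_n(y-c)\},
\]
and this ball meets $C$ exactly when $c\notin C'$. So the weight is zero for
$c\notin C'$. For $c\in C'$ it is given by the second line of the definition,
and the set appearing there is $C'$.
\end{proof}

\subsection{Several variables}
Suppose given nonempty finite sets $C_i(x_1,\dots,x_{i-1})\subset\cO$, for
$1\leq i\leq m$. A \emph{chain} for $z\in D_n^m$ is a tuple $c\in\cO^m$ such
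that
\[
c_i\in C_i(c_1+z_1,\dots,c_{i-1}+z_{i-1})\quad\text{for all }i.
\]
Its weight $\omega(c,z)$ is the product of the $w_{C_i}(c_i,z_i)$, taken with
respect to these same sets. For a step function $\phi(x,n)$, with
$x\in\cO^m$, we define the average
\[
\phi^\flat(z,n)=\sum_{c\text{ chain for }z}\omega(c,z)\,\phi(c+z,n),
\qquad z\in D_n^m.
\]

\begin{prop}\label{average}
Given $\phi$, one can choose the $C_i$ of bounded cardinality, independent of
$n$ and defined without quantifiers, so that in every model of $\Hen$ the
value $\phi^\flat(z,n)$ depends only on $n$ and $\rv z_1,\dots,\rv z_m$.
\end{prop}

\begin{proof}
Starting from $\phi^{(m)}=\phi$, we construct by descending induction step
functions $\phi^{(i)}(x_{\leq i},z_{>i},n)$ on $\cO^i\times D_n^{m-i}$ which
depend on each $z_j$ only through $\rv z_j$.

Suppose $\phi^{(i)}$ is constructed, with $i\geq1$. Its level sets are
defined by formulas in $x_{\leq i}$, $n$, and residue field and value
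variables standing for the $\ac z_j$ and $\ord z_j$. By Theorem \ref{pas},
there are finitely many $f_l\in k[x_{\leq i}]$ such that $\phi^{(i)}$ depends
on $x_{\leq i}$ only through the $\rv f_l(x_{\leq i})$. Let $C_i(x_{<i})$
consist of $0$ and of the roots in $\cO$ of those derivatives
$\partial_Y^ef_l(x_{<i},Y)$, $e\geq0$, which are nonzero as polynomials in
$Y$. Put
\[
\phi^{(i-1)}(x_{<i},z_{\geq i},n)=\sum_{c\in C_i(x_{<i})}
w_{C_i(x_{<i})}(c,z_i)\;\phi^{(i)}(x_{<i},c+z_i,z_{>i},n).
\]
This is a step function by \ref{step}. We claim that each term depends on
$z_i$ only through $\rv z_i$. This is true of the weight. If $z_i\neq0$ and
the weight is nonzero, the ball $c+z_i+z_i\fm$ lies in $\cO$ and misses
$C_i(x_{<i})$. By Lemma \ref{hensel} the $\rv f_l(x_{<i},\cdot)$ are constant
on it, hence so is $\phi^{(i)}$. This proves the claim and completes the
induction. Unwinding the recursion gives $\phi^{(0)}=\phi^\flat$.
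\end{proof}

We fix such sets $C_i$. Let
$\Delta=\{(\gamma,n)\in\NN^m\times\NN\mid\gamma_i\leq n+1\text{ for all }i\}$.
For $(\gamma,n)\in\Delta$, let $\GG_{\gamma,n}\subset\A^m$ be the product
whose $i$-th factor is $\A^1\setminus\{0\}$ if $\gamma_i\leq n$ and $\{0\}$
otherwise. Its points are the possible values of $\ac z$ for $z\in D_n^m$
with $o_n(z)=\gamma$, both maps being applied coordinatewise.

\begin{cor}\label{separate}
There are a finite partition of $\Delta$ into nonempty Presburger sets
$\Delta_j$, and step functions $\psi_j(\xi_1,\dots,\xi_m)$ given by ring
formulas over $k$, for which the following is a consequence of $\Hen$. For
all $(\gamma,n)\in\Delta_j$, the function $\psi_j$ vanishes outside
$\GG_{\gamma,n}$, and
\[
\phi^\flat(z,n)=\psi_j(\ac z)\quad\text{for all $z\in D_n^m$ with }
o_n(z)=\gamma.
\]
\end{cor}

\begin{proof}
Set $\psi(\xi,\gamma,n)=\phi^\flat(z,n)$ if some $z\in D_n^m$ has $\ac z=\xi$
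and $o_n(z)=\gamma$, and $\psi(\xi,\gamma,n)=0$ otherwise. By Proposition
\ref{average} this is a well defined step function. It has no free valued
field variable. So by Theorem \ref{pas} its level sets are boolean
combinations of ring formulas in $\xi$ and of finitely many Presburger
conditions on $(\gamma,n)$. Partition $\Delta$ according to the truth values
of these conditions.
\end{proof}

\subsection{The correspondence}
Call $\phi$ \emph{periodic} if $\Hen$ implies that $\phi(x,n)=\phi(x',n)$
whenever $x\equiv x'$. Let $\Omega(x,z)$ be the existential condition ``some
chain $c$ for $z$ satisfies $c+z\equiv x$'', and set
\[
\kappa(x,z)=\sum_{\substack{c\text{ chain for }z\\ c+z\equiv x}}
\omega(c,z)\,\phi(c+z,n).
\]
Both depend on $n$, and $\kappa$ vanishes outside $\Omega$. By \ref{step},
$\omega$ is an existential step function. Hence $\kappa$ and $\phi^\flat$ are
step functions, and they are existential if $\phi$ is.

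\begin{lem}\label{margins}
Let $\phi$ be periodic. Let $K$ be $F((t))$, or $k_\fp$ with $\fp$ outside a
finite set independent of $n$. Then both projections of
$\Omega\cap(R^m\times R^m)$ have finite fibres, and on $R^m$ we have
\[
\sum_{z\in R^m}\kappa(x,z)=\phi(x,n),\qquad
\sum_{x\in R^m}\kappa(x,z)=\phi^\flat(z,n).
\]
\end{lem}

\begin{proof}
A given $z$ has finitely many chains $c$, and each $c+z$ is congruent to
exactly one $x\in R^m$. This proves finiteness over $z$ and the second
identity.

Now fix $x$. There are finitely many choices for $c_1$, each of which
determines $z_1\in R$, then finitely many for $c_2$, each of which determines
$z_2$, and so on. This proves finiteness over $x$. For all these choices
$\phi(c+z,n)=\phi(x,n)$. Their weights add up to $1$: apply Lemma \ref{mass}
to the sum over $(c_m,z_m)$, then to the sum over $(c_{m-1},z_{m-1})$, and so
on.
\end{proof}

\section{Rationality}\label{rationality}

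\subsection{Passing to jets}
For $K=F((t))$ and $n\in\NN$ we take for $R$ the polynomials in $t$ of degree
$\leq n$. Their coefficients identify $R^m$ with the set of $F$-points of the
jet space $J_n=\A^{m(n+1)}$.

\begin{lem}\label{coeff}
Let $\varphi(x)$ be a formula in $m$ valued field variables, possibly with
integer parameters in the value sort, and fix $n\in\NN$. There is a ring
formula over $k$ which defines, for every $F$, the set of $x\in J_n(F)$ such
that $\varphi(x)$ holds in $F((t))$. If $\varphi$ is existential, this ring
formula can be taken existential.
\end{lem}

\begin{proof}
Apply Theorem \ref{pas}. Each $f_l(x)$ is a polynomial in $t$ of bounded
degree, whose coefficients are polynomials in those of $x$. Distinguishing
cases according to its first nonzero coefficient gives the ring formula. If
$\varphi$ is existential and $F\subset F'$, the truth of $\varphi(x)$ passes
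from $F((t))$ to $F'((t))$. So the ring formula is preserved under field
extensions. By the \L o\'s--Tarski theorem \cite[\S6.5]{Ho} it is equivalent,
in fields containing $k$, to an existential one.
\end{proof}

Thus an existential step function $\phi(x,n)$ defines, for each $n\in\NN$, an
existential function $\phi_n$ on $J_n$.

\subsection{The Poincar\'e series}\label{series}
Let $X$ and $W$ be as in Theorem \ref{main}. Let $\cL_n(X)$ be the variety of
$n$-jets, whose set of $F$-points is $X(F[t]/t^{n+1})$. Let $\lambda_n$ be
the indicator function of the jets which have their origin in $W$ and lift to
$X(F[[t]])$. We define
\[
P_{X,W}(T)=\sum_{n\geq0}[\lambda_n]\,T^n.
\]

We must check that $\lambda_n$ is existential. Partition $W$ into finitely
many subvarieties $W_i$, each closed in an affine open subset $U_i$ of $X$. A
point of $X$ with values in a local ring factors through $U_i$ as soon as its
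closed point does. So $\lambda_n$ is the sum of the functions attached to the
pairs $(U_i,W_i)$, extended by zero. For the same reason, after spreading out
the $U_i$ and $W_i$, the numbers $N_{n,\fp}$ decompose in the same way for
almost all $\fp$.

We may therefore assume, both here and in the proof of Theorem \ref{main},
that $X$ and $W$ are closed in $\A^m$, given by systems of equations $f=0$
and $g=0$. Let $\phi(x,n)$ be the indicator function of
\begin{equation}\label{lift}
\exists y\in\cO^m\ \bigl(f(y)=0\ \wedge\ \ord g(y)>0\ \wedge\ x\equiv y\bigr).
\end{equation}
It is existential and periodic, and $\phi_n$ is the extension of $\lambda_n$
by zero to $J_n$. Hence $\lambda_n$ is existential and
$[\lambda_n]=[\phi_n]$.

\subsection{Computing the series}\label{compute}
Let $\phi$ be any periodic existential step function. With the notation of
Corollary \ref{separate}, set
\[
e(\gamma,n)=\sum_{i=1}^m\max(n-\gamma_i,0),\qquad
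Q_j(u,T)=\sum_{(\gamma,n)\in\Delta_j}u^{e(\gamma,n)}\,T^n.
\]
Applied to \eqref{lift}, the next result is Theorem \ref{main}\,(1).

\begin{theorem}\label{rat}
The $Q_j$ are rational of the form stated in Theorem \ref{main}, the
functions $\psi_j$ on $\A^m$ are existential, and with $\beta_j=[\psi_j]$ we
have
\[
\sum_{n\geq0}[\phi_n]\,T^n=\sum_j\beta_j\,Q_j(\LL,T).
\]
\end{theorem}

\begin{proof}
Fix $n$. By Lemma \ref{coeff}, $\kappa$ is an existential function on
$J_n\times J_n$, and $\Omega$ is defined there by an existential ring
formula. Lemmas \ref{margins} and \ref{double} give
$[\phi_n]=[\phi^\flat_n]$.

Partition $J_n$ according to the value $\gamma$ of $o_n(z)$. The piece of
index $\gamma$ is $\GG_{\gamma,n}\times\A^{e(\gamma,n)}$, where the first
factor records the leading coefficients and the second the later ones. If
$(\gamma,n)\in\Delta_j$, then on this piece $\phi_n^\flat$ is the pull-back
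of $\psi_j$. In particular $\psi_j$ is the extension by zero of the
restriction of $\phi^\flat_n$ to $\GG_{\gamma,n}\times\{0\}$, so it is
existential. By \ref{rules},
\begin{equation}\label{formula}
[\phi_n]=\sum_j\beta_j\sum_{\gamma\,:\,(\gamma,n)\in\Delta_j}
\LL^{e(\gamma,n)}.
\end{equation}

Finally, apply Theorem \ref{presburger} to the set of triples
$(\gamma,e(\gamma,n),n)$ with $(\gamma,n)\in\Delta_j$. A piece
$v_0+\NN v_1+\dots+\NN v_s$ contributes
$u^{a_0}T^{b_0}\prod_{i=1}^s(1-u^{a_i}T^{b_i})^{-1}$ to $Q_j$, where $a_i$
and $b_i$ are the last two coordinates of $v_i$. For $i\geq1$ we have
$b_i\geq1$, since only finitely many triples have a given $n$.
\end{proof}

\section{Specialization to the $p$-adic series}\label{special}

\subsection{}
We keep the notation of \ref{compute} and suppose that $k$ is a number field.
Applied to \eqref{lift}, the next result is Theorem \ref{main}\,(2).

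\begin{theorem}\label{spec}
There is a finite set of places outside which, for all $n\in\NN$,
\begin{equation}\label{pformula}
\sum_{x\in(\cO_\fp/\fp^{n+1})^m}\phi(x,n)=
\sum_j\#_\fp(\beta_j)\sum_{\gamma\,:\,(\gamma,n)\in\Delta_j}
q_\fp^{\,e(\gamma,n)}.
\end{equation}
\end{theorem}

\begin{proof}
The conclusion of Corollary \ref{separate} is a single sentence, in which $n$
is quantified. By \ref{valued} it holds in almost all $k_\fp$. Take such a
place, at which also Lemma \ref{margins} holds and \eqref{count} holds for
each of the finitely many $\psi_j$.

By Lemma \ref{margins}, the left side of \eqref{pformula} equals
$\sum_{z\in R^m}\phi^\flat(z,n)$. For $(\gamma,n)\in\Delta_j$ and
$\xi\in\GG_{\gamma,n}(\FF_\fp)$, there are $q_\fp^{\,e(\gamma,n)}$ elements
$z\in R^m$ with $o_n(z)=\gamma$ and $\ac z=\xi$, and each contributes
$\psi_j(\xi)$. Sum over $\xi$ using \eqref{count}, and then over $\gamma$.
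\end{proof}

\subsection{Proof of Theorem \ref{DLthm}}\label{deduce}
Let $P_{\rm ar}(T)$ be the image under $\chi_c$ of the series attached in
\ref{series} to the pair $(X\otimes\QQ,X\otimes\QQ)$. Its definition involves
no choice. By Theorem \ref{main}\,(1) it equals
$\sum_j\chi_c(\beta_j)Q_j(\LL,T)$, so it is rational. For almost all $p$, the
realizations of $\LL$ and of the finitely many $\chi_c(\beta_j)$ are
unramified at $p$, with Frobenius traces $p$ and $\#_p(\beta_j)$, by
\ref{conv}. So the trace of Frobenius, applied to all the coefficients at
once, gives $\sum_j\#_p(\beta_j)Q_j(p,T)$. For almost all $p$ this is
$P_p(T)$, by Theorem \ref{main}\,(2). \qed

The same argument applies to any pair $(X,W)$ over a number field, as in
\cite[Theorem 9.2.2]{DL}.

\section{Arbitrary formulas and $p$-adic integrals}\label{motives}

\subsection{Comparison with the motives of Denef and Loeser}\label{compare}
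A field of characteristic zero is pseudo-finite if it is PAC and has absolute
Galois group $\widehat{\ZZ}$. The ultraproducts in \ref{pac} are examples. In
this section only, we quote three further facts.
\begin{enumerate}
\item[(a)] Every ring formula is equivalent, in all pseudo-finite fields at
once, to a boolean combination of existential formulas \cite{Ki}.
\item[(b)] If $E'/E_0$ is a finite cyclic extension, some pseudo-finite
extension of $E_0$ is linearly disjoint from $E'$
\cite[Theorem 23.1.1]{FJ}.
\item[(c)] If a finite group $G$ acts on an affine variety $V$, there is a
$\QQ$-linear map $\alpha\mapsto\chi_c(V,\alpha)$, defined on the span of the
permutation characters of $G$, such that
$\chi_c(V,\Ind_H^G1)=\chi_c([V/H])$ for all subgroups $H$. This is due to del
Ba\~no Rollin and Navarro Aznar \cite[\S6]{BN}; see also \cite[\S3.2]{Ha}.
\end{enumerate}

Call \eqref{pres} a \emph{weak presentation} if it holds over all
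pseudo-finite $F$. By (a) and Proposition \ref{exist}, every step function
given by ring formulas has one.

\begin{prop}\label{weak}
If $\psi=\sum r_iN_{Y_i}$ is a weak presentation, the element
$[\psi]_\mot=\sum r_i\chi_c([Y_i])$ of $\KM$ depends only on $\psi$. If
$\psi$ is the indicator function of a ring formula $\varphi$, it is the
virtual motive $\chi_c(\varphi)$ of \cite[\S3.4]{DL}.
\end{prop}

\begin{proof}
Follow the proof of \ref{class}, taking $H$ cyclic and $F$ as in (b) with
$E_0=(E')^H$. We find that $Y_\eta(E')$ and $Z_\eta(E')$ have the same
permutation character $\alpha$. Over a small affine neighbourhood of $\eta$,
with normalization $V$ in $E'$, both $Y$ and $Z$ are disjoint unions of
quotients $V/H$, one for each orbit $G/H$. By (c) both have motive
$\chi_c(V,\alpha)$ there. Noetherian induction proves the first assertion.

The motive $\chi_c(\varphi)$ is defined from a partition into strata, each
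with an \'etale Galois cover $V$ with group $G$; we may take the strata
affine. On a stratum, the truth value of $\varphi$ at a pseudo-finite point
$s$ is $\alpha(g)$, where $g$ generates a decomposition group at $s$ and
$\alpha$ is a function of the form $\sum r_H\Ind_H^G1$. The stratum
contributes $\chi_c(V,\alpha)$. Since $N_{V/H}(s)=(\Ind_H^G1)(g)$, the sum
$\sum r_HN_{V/H}$ is a weak presentation of $\psi$ on the stratum, and it
gives the same contribution.
\end{proof}

A presentation is a weak presentation, so $[\psi]_\mot=\chi_c([\psi])$ for
existential $\psi$. Therefore $\chi_c(P_{X,W})$ is the series
$P_{{\rm ar},X,W}$ of \cite[\S9.2]{DL}. In particular it depends only on the
sets of liftable jets over pseudo-finite fields.

\subsection{Definable sets of arcs}
Let $h$ be a definable set of arcs on $X$, that is, a family of subsets
$h(F)\subset X(F[[t]])$ given by formulas on finitely many affine charts. Let
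$\pi_n(h)$ be its image in $\cL_n(X)$.

\begin{theorem}\label{general}
Formulas \eqref{formula} and \eqref{pformula} hold for every periodic step
function $\phi$, with $[\,\cdot\,]_\mot$ in place of $[\,\cdot\,]$ and the
trace of Frobenius in place of $\#_\fp$. In particular
$\sum_n\chi_c(\pi_n(h))\,T^n$ is rational over $\KM$, with denominator a
product of factors $1-\LL^aT^b$, $a\geq0$, $b\geq1$.
\end{theorem}

\begin{proof}
Section \ref{averaging} applies to all step functions, and $\Omega$ is
existential whatever $\phi$ is. In Theorems \ref{rat} and \ref{spec}, the
hypothesis that $\phi$ is existential served only to provide presentations of
$\phi_n$, $\phi_n^\flat$, $\kappa$ and the $\psi_j$. These functions are
given by ring formulas, by Lemma \ref{coeff} and Corollary \ref{separate}, so
they always have weak presentations. The rules in \ref{rules} and Lemma
\ref{double} hold for weak presentations, with the same proofs. This gives
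the first assertion.

For the second, reduce to $X\subset\A^m$ as in \ref{series}, and let $\phi$
be the indicator function of $\exists y\in h\ (x\equiv y)$.
\end{proof}

\subsection{$p$-adic integrals}
Let $h_r\subset\cO^m$ be defined by a formula with a value parameter
$r\in\NN$. The arithmetic motivic volume of $h_r$ can be defined
\cite[\S6]{ICM} as
\[
\nu(h_r)=\lim_{n\to\infty}\chi_c(\pi_n(h_r))\,\LL^{-m(n+1)}.
\]
The limit is taken in the dimensional completion of
$K_0^v(\mathrm{Mot}_{k,\bar{\QQ}})[\LL^{-1}]$, tensored with $\QQ$.

\begin{cor}\label{integrals}
These limits exist, and $\sum_r\nu(h_r)T^r$ is a finite sum
$\sum_j\beta_j\widetilde Q_j(\LL,T)$. Here $\beta_j\in\KM$, and
$\widetilde Q_j(u,T)$ is the quotient of an element of $\ZZ[u^{-1},T]$ by a
product of factors $1-u^{-a}T^b$ with $(a,b)\in\NN^2\setminus\{0\}$. If $k$
is a number field and $\mu_\fp$ is the Haar measure of mass $1$ on
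$\cO_\fp^m$, then for almost all $\fp$
\[
\sum_r\mu_\fp(h_r)\,T^r=\sum_j\operatorname{Tr}\operatorname{Frob}_\fp
(\beta_j)\,\widetilde Q_j(q_\fp,T).
\]
\end{cor}

\begin{proof}
Let $\phi(x,n,r)$ be the indicator function of
$\exists y\in h_r\ (x\equiv y)$. Carry the value variable $r$ through Section
\ref{averaging}. The sets $C_i$ do not involve it, and the $\Delta_j$ become
Presburger sets of triples $(\gamma,n,r)$. Merging some of them, we may
assume that the $\psi_j$ are distinct functions on $\A^m$. Theorem
\ref{general} gives
\begin{equation}\label{approx}
\chi_c(\pi_n(h_r))\,\LL^{-m(n+1)}=\sum_j\beta_j
\sum_{\gamma\,:\,(\gamma,n,r)\in\Delta_j}\LL^{-\sum_i\min(\gamma_i+1,\,n+1)},
\end{equation}
together with its $\fp$-adic counterpart, for $\fp$ outside a finite set
independent of $n$ and $r$.

Fix $\gamma$ and $r$. For $n\geq\max_i\gamma_i$, the chains for a point $z$
of order $\gamma$ and their weights do not depend on $n$, while $\phi$ is
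nonincreasing in $n$. Hence the function $\psi_j$ attached to $(\gamma,n,r)$
is nonincreasing in $n$. As the $\psi_j$ are distinct and finite in number,
the index $j$ is eventually constant. Let $\Delta_j^\infty$ be the Presburger
set of pairs $(\gamma,r)$ with $(\gamma,n,r)\in\Delta_j$ for all large $n$.

The exponent in \eqref{approx} is at most $-\sum_i\gamma_i$. So we may pass
to the limit term by term, both in the completion and in the real numbers
with $q_\fp$ in place of $\LL$. The resulting series are
\[
\widetilde Q_j(u,T)=\sum_{(\gamma,r)\in\Delta_j^\infty}
u^{-m-\sum_i\gamma_i}\,T^r,
\]
and they have the required form by Theorem \ref{presburger}. On the
$\fp$-adic side the limit is the measure of the closure of $h_r$. For almost
all $\fp$, Theorem \ref{pas} shows that the boundaries of all the $h_r$ lie
in the zero set of one nonzero polynomial. So the limit is $\mu_\fp(h_r)$.
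\end{proof}

Let $\varphi$ be a formula on $\cO^m$ and $f$ a definable function with
values in $\cO$. Taking $h_r=\{\varphi\wedge\ord f=r\}$ and $T=q_\fp^{-s}$,
we recover the interpolation of the integrals $\int_\varphi|f|^s\,d\mu_\fp$
in \cite[Theorem 8.5.1]{DL}.

\section{An example: two conjugate roots}\label{example}

\subsection{}
Let $m=1$, $d\in k^\times$ and $B=\Spec k[c]/(c^2-d)$. Let $\phi(x,n)$ be the
indicator function of $\ord(x^2-d)\leq n$. In $F((t))$, the polynomial
$x^2-d$ gives $C=\{0\}\cup B(F)$, a set with one or three elements. The
average is
\[
\phi^\flat(z,n)=
\begin{cases}
1&\text{if }z=0,\\
1+\card B(F)&\text{if }1\leq\ord z\leq n,\\
1-\frac13\card\{(c,c')\in C^2\mid c'-c=\ac z\}&\text{if }\ord z=0.
\end{cases}
\]
No square root of $d$ has been singled out. The pairs of distinct elements of
$C$ form three copies of $B$, so \eqref{formula} reads
\[
[\phi_n]=1+(1+[B])(\LL^n-1)+(\LL-1-[B])\,\LL^n=\LL^{n+1}-[B].
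\]
This is indeed the class of the complement of $B$ in $J_n$.

\end{document}
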